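\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bU}{\underline{U}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mbi}{\mathbf{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
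\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of stability of Riemann shocks]{A short proof of the exponential stability of Riemann shocks\\ of hyperbolic systems of balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faye and Rodrigues have shown how to deduce the nonlinear orbital stability of a Riemann shock of a strictly hyperbolic system of balance laws from a spectral gap. We give a short proof of their theorem, with the same data, norms and decay rates. A change of unknown turns the Rankine--Hugoniot relations into a linear homogeneous boundary condition. A single linear $H^1$ estimate then provides both the resolvent bound required by the Gearhart--Pr\"uss theorem and, by contraction, the global solution. Neither Green functions nor a nonlinear local theory are used. We also show that the Lopatinski\u{\i} condition, on which both proofs rely, has to be listed among the assumptions: it does not follow from the spectral gap, and the conclusion is false whenever it fails.
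\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overall motivation}

For an equilibrium of an ordinary differential equation, a spectral gap implies exponential stability, and the proof takes a few lines. For a shock of a quasilinear hyperbolic system there are two obstacles: the nonlinear terms contain as many derivatives as the linear ones, and the discontinuity is a free boundary. They were overcome by Duch\^ene and Rodrigues \cite{DR} for scalar laws, by Yang and Zumbrun \cite{YZ} for hydraulic shocks, and by Faye and Rodrigues \cite{FR} for piecewise constant shocks of systems of any size. This last result is our subject.

The proof in \cite{FR} has three components. Linear decay is obtained by expanding several Green kernels at high frequency and inverting the Laplace transforms of their singular parts. Lost derivatives are recovered through nonlinear damping estimates of orders one and two. Finally, the local theory of the free boundary problem feeds a continuation argument.

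Damping estimates have since been generalized by Zumbrun \cite{Z} and simplified by B\"arlin \cite{B}. The recent treatment of general relaxation shocks \cite{ABYZ}, where there is no spectral gap, still goes through Green kernels, and we know of no proof of the theorem of \cite{FR} that avoids them. For constant states, Faye and Rodrigues point out that the Gearhart--Pr\"uss theorem is an alternative, but they doubt that it can be adapted to shocks \cite[Section~2.2]{FR}. We show that it can. The first and third components then disappear, and only a linear first-order estimate remains of the second.

\subsection{Main statement}

Let $A,g:\R^n\to\R^n$ be smooth, and consider
\begin{equation}\label{eq:law}
\partial_tU+\partial_x(A(U))=g(U).
\end{equation}
A Riemann shock is a solution $\bU(x-\sigma t)$ whose profile equals $\bU_-$ on $(-\infty,0)$ and $\bU_+\neq\bU_-$ on $(0,\infty)$. Writing $[W]_0=W(0^+)-W(0^-)$, we thus have $g(\bU_\pm)=0$ and $[A(\bU)]_0=\sigma[\bU]_0$. Set
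\[
\A_\pm:=DA(\bU_\pm)-\sigma I,\qquad \G_\pm:=Dg(\bU_\pm).
\]
As in \cite{FR}, we assume throughout that each of $\A_+$ and $\A_-$ has $n$ distinct real nonzero eigenvalues. We look for solutions of the form
\begin{equation}\label{eq:ansatz}
U(t,x)=(\bU+V(t,\cdot))(x-\sigma t-\psi(t)),
\end{equation}
with $\psi$ of class $\cC^1$ and $V$ of class $\cC^1$ up to $x=0$ from either side. For these, \eqref{eq:law} reads
\begin{equation}\label{eq:V}
\left\{
\begin{aligned}
&\partial_tV+\big(DA(\bU+V)-(\sigma+\psi')I\big)\partial_xV=g(\bU+V),\qquad x\in\R^*:=\R\setminus\{0\},\\
&[A(\bU+V)]_0-(\sigma+\psi')[\bU+V]_0=0.
\end{aligned}\right.
\end{equation}
A datum $V_0\in H^2(\R^*)$ is \emph{$H^2$-compatible} if the jump relation and its time derivative can be met at $t=0$. This means that, for some $\psi_1,\psi_2\in\R$,
\begin{equation}\label{eq:compat}
\begin{aligned}
{}[A(\bU+V_0)]_0&=(\sigma+\psi_1)[\bU+V_0]_0,\\
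\big[\big(DA(\bU+V_0)-(\sigma+\psi_1)I\big)V_1\big]_0&=\psi_2\,[\bU+V_0]_0,
\end{aligned}
\end{equation}
where $V_1:=g(\bU+V_0)-(DA(\bU+V_0)-(\sigma+\psi_1)I)\partial_xV_0$.

The spectral problem attached to \eqref{eq:V} is
\begin{equation}\label{eq:spec}
\left\{
\begin{aligned}
&(\lambda+\A_\pm\partial_x-\G_\pm)V=F,\qquad \pm x>0,\\
&-\lambda\psi\,[\bU]_0+\A_+V(0^+)-\A_-V(0^-)=F_0.
\end{aligned}\right.
\end{equation}
Its resolvent set consists of those $\lambda\in\C$ for which every $(F,F_0)\in L^2(\R)\times\C^n$ gives exactly one solution $(V,\psi)=:\cR(\lambda)(F,F_0)$ in $H^1(\R^*)\times\C$. The spectrum is the complement. The stability assumption of \cite{FR}, for a given $\alpha_0>0$, is the following.
\begin{itemize}
\item[(S)] The spectrum lies in $\{\Re\lambda<-\alpha_0\}\cup\{0\}$, and $0$ is a simple eigenvalue, in the sense that $\cR$ is meromorphic at $0$ with a residue of rank one.
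\end{itemize}
Let $E_+$ be spanned by the eigenvectors of $\A_+$ with positive eigenvalues, and $E_-$ by those of $\A_-$ with negative eigenvalues. The Lopatinski\u{\i} condition of Majda's short-time theory \cite{M} is
\begin{itemize}
\item[(L)] $\R^n=\R\,[\bU]_0\oplus E_+\oplus E_-$.
\end{itemize}

\begin{thm}\label{th:main}
Assume {\rm(S)} and {\rm(L)}, and let $0<\alpha<\alpha_0$. There are $C_0,\epsilon_0>0$ with the following property. If $\psi_0\in\R$ and $V_0$ is $H^2$-compatible with $\|V_0\|_{H^2(\R^*)}\le\epsilon_0$, then \eqref{eq:law} has a solution \eqref{eq:ansatz} with initial value $(\bU+V_0)(\cdot-\psi_0)$, where
\[
V\in\cC^0(\R_+;H^2(\R^*))\cap\cC^1(\R_+;H^1(\R^*)),\qquad\psi\in\cC^2(\R_+).
\]
Moreover, for some $\psi_\infty\in\R$ and all $t\ge0$,
\[
\|V(t,\cdot)\|_{H^2(\R^*)}+|\psi(t)-\psi_\infty|+|\psi'(t)|+|\psi''(t)|\le C_0\,e^{-\alpha t}\,\|V_0\|_{H^2(\R^*)}.
\]
In particular $|\psi_\infty-\psi_0|\le C_0\|V_0\|_{H^2(\R^*)}$.
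\end{thm}

This is \cite[Theorem~1]{FR}, with one difference. Condition (L) is used in \cite{FR}, but it is absent from the statement there because it is presented as a consequence of (S) \cite[Section~4.1]{FR}.\footnote{All references to \cite{FR} are to its arXiv version.} That implication is incorrect: a determinant with no zero in a half-plane may still tend to zero at infinity.

\begin{prop}\label{pr:L}
{\rm(i)} If {\rm(S)} holds and the conclusion of Theorem~\ref{th:main} holds for some $\alpha$, then {\rm(L)} holds.

{\rm(ii)} There is a strict Lax shock of a $2\times2$ system that satisfies {\rm(S)} but not {\rm(L)}.
\end{prop}

Thus the statement with (S) alone is false, and Theorem~\ref{th:main} covers every shock for which it is true. Proposition~\ref{pr:L} plays no part in the proof of Theorem~\ref{th:main}.

That proof goes as follows. We fold the line at the shock, solve the jump relations for $\psi'$, and choose coordinates in state space in which the remaining $n-1$ relations are linear. The linearized problem is then an ordinary semigroup on $L^2$, with no boundary forcing, no phase and no zero eigenvalue. We prove one $H^1$ estimate, for linear systems with nearly constant coefficients. Applied to exponential solutions, it bounds the resolvent, so that the semigroup decays. Applied again, it shows that this decay survives small changes of the characteristic speeds. Finally, since the boundary condition is linear, the time derivative of the solution satisfies it too, and the $H^2$ bound requires no further energy estimate.

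\begin{rmk}
The tools are borrowed; the simplification comes from the way they are combined. Pairing a low-order Duhamel bound with a damping estimate is the strategy of \cite{YZ,FR}. The matrix $K$ in \eqref{eq:K} is the compensator of \cite{FR}, in the tradition of Kawashima \cite{Kaw}. Its use in a change of unknown, as in Lemma~\ref{l:damping}, is the two-step diagonalization of B\"arlin \cite{B}, and the boundary weights in that lemma are those of \cite{YZ,FR}. The passage from energy estimates to resolvent bounds and then to Pr\"uss' theorem appears, for viscous roll waves, in \cite{JZN,RZ}. Folding \cite{M}, straightening a boundary condition \cite{IL}, and differentiating in time within a scheme that is bounded in a high norm and contracts in a low one \cite{Kato} all come from short-time theories.
\end{rmk}

\subsection{Outline and perspectives}

Section~\ref{s:IBVP} proves a stability theorem on the half-line, and Section~\ref{s:shock} reduces Theorem~\ref{th:main} to it. Proposition~\ref{pr:L} is proved in Appendix~\ref{s:L}. Besides elementary analysis and the method of characteristics for one scalar equation, we only use the Gearhart--Pr\"uss theorem. This ties the argument to Hilbert spaces and to a spectral gap. It does not give the $L^p$ bounds that Green kernels provide in \cite{FR}, nor the algebraic rates of \cite{YZ,ABYZ}.

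\section{Initial boundary value problems}\label{s:IBVP}

In this section $L^2$ and $H^k$ are spaces of functions of $x\in\R_+$. Let $\D=\diag(d_j)$ and $\G$ be real $N\times N$ matrices, with $\D$ invertible and
\begin{equation}\label{eq:H1}
\G_{jk}=0\quad\text{whenever $j\neq k$ and $d_j=d_k$.}
\end{equation}
We split $u=(u^\re,u^\ra)$ into the components \emph{emitted} by the boundary ($d_j>0$) and those \emph{absorbed} by it ($d_j<0$). We set $Bu:=u^\re-Ru^\ra$, where $R$ is a constant real matrix. Let $q(u)=O(|u|^2)$ be a smooth map and $a(u,p)$ a smooth matrix, both defined near the origin, with
\begin{equation}\label{eq:H2}
a=P^{-1}\Lambda P,\qquad \Lambda=\diag(\Lambda_j),\qquad P(0,0)=I,\qquad\Lambda(0,0)=\D,
\end{equation}
for some smooth real $P$ and $\Lambda$. For a function $z$ of $x$, and possibly of $t$, we write $a[z]:=a(z,z|_{x=0})$, and likewise for other coefficients. We study
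\begin{equation}\label{eq:IBVP}
\partial_tu+a[u]\partial_xu=\G u+q(u),\qquad Bu|_{x=0}=0,\qquad u|_{t=0}=u_0.
\end{equation}
The linearized operator is $L:=\G-\D\partial_x$, acting on $L^2$ with domain
\[
Y:=\{v\in H^1\,;\,Bv(0)=0\}.
\]

\begin{thm}\label{th:IBVP}
Assume that the spectrum of $L$ lies in $\{\Re\lambda<-\alpha_0\}$, and let $0<\alpha<\alpha_0$. There are $C_0,\epsilon_0>0$ such that, if $\|u_0\|_{H^2}\le\epsilon_0$ and both $u_0$ and
\[
u_1:=\G u_0+q(u_0)-a[u_0]\partial_xu_0
\]
belong to $Y$, then \eqref{eq:IBVP} has a solution $u\in\cC^0(\R_+;H^2)\cap\cC^1(\R_+;H^1)$ with
\[
\|u(t)\|_{H^2}+\|\partial_tu(t)\|_{H^1}\le C_0\,e^{-\alpha t}\|u_0\|_{H^2},\qquad t\ge0.
\]
\end{thm}

We make the assumptions of this theorem for the rest of the section, and fix $\beta\in(\alpha,\alpha_0)$.

\subsection{High-frequency analysis}

Let $\Gamma=\diag(\gamma_j)$ be the diagonal part of $\G$. Set $K_{jk}=\G_{jk}/(d_k-d_j)$ if $d_j\ne d_k$, and $K_{jk}=0$ otherwise. By \eqref{eq:H1},
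\begin{equation}\label{eq:K}
\G+\D K-K\D=\Gamma.
\end{equation}

\begin{lem}\label{l:gamma}
For every $j$, $\gamma_j\le-\alpha_0$.
\end{lem}

\begin{proof}
Let $\xi\in\R$ and $(\G-\mbi\xi\D)r=\lambda r$ with $r\neq0$. Pick a nonzero $\chi\in\cC_c^\infty(0,\infty)$. The functions $v_k=k^{-1/2}\chi(x/k)e^{\mbi\xi x}r$ lie in $Y$ and have the same $L^2$ norm, while $(\lambda-L)v_k\to0$ as $k\to\infty$. Hence $\Re\lambda<-\alpha_0$. Now \eqref{eq:K} gives
\[
(\mbi\xi+K)(\G-\mbi\xi\D)=(\Gamma-\mbi\xi\D)(\mbi\xi+K)+K\G-\Gamma K,
\]
so that, as $\xi\to\infty$, $\G-\mbi\xi\D$ is similar to $\Gamma-\mbi\xi\D+O(1/\xi)$. Each connected component of the union of the Gershgorin discs of the latter contains an eigenvalue. There is thus an eigenvalue within $O(1/\xi)$ of $\gamma_j-\mbi\xi d_j$, and we conclude by taking real parts.
\end{proof}

We now freeze the coefficients. Call $z\in L^\infty(\R_+;H^2)\cap W^{1,\infty}(\R_+;H^1)$ \emph{$\delta$-small} if $\|z(t)\|_{H^2}+\|\partial_tz(t)\|_{H^1}\le\delta$ for almost every $t$. From now on $\delta$ is sufficiently small, and constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\delta$, on $z$ or on time. Recall that
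\begin{equation}\label{eq:product}
\|\mu f\|_{H^1}\lesssim(\|\mu\|_{L^\infty}+\|\partial_x\mu\|_{L^2})\|f\|_{H^1}.
\end{equation}
For $\delta$-small $z$, the matrices $a[z]-\D$, $\Lambda[z]-\D$, $P[z]-I$ and their first derivatives in $(t,x)$ are therefore $O(\delta)$, both in $L^\infty$ and as multipliers on $H^1$. Given $F\in L^\infty_{\rm loc}(\R_+;H^1)$, we consider
\begin{equation}\label{eq:lin}
\partial_tv=L_zv+F,\qquad v\in\cC^0(\R_+;Y),\qquad\text{where }L_z:=\G-a[z]\partial_x.
\end{equation}

We need two classical facts on the scalar equation $\partial_tw+c\,\partial_xw=r$ on $[0,T]\times\R_+$, where $c$ is Lipschitz and both $c$ and $1/c$ are bounded.
\begin{itemize}
\item[(T1)] If $w\in L^\infty(0,T;L^2)$ and $r\in L^2(0,T;L^2)$, then $w$ is continuous in $t$ with values in $L^2$, continuous in $x$ with values in $L^2(0,T)$, and
\[
\frac{\md}{\md t}\int_0^\infty w^2\,\md x=(c\,w^2)|_{x=0}+\int_0^\infty(w^2\partial_xc+2rw)\,\md x.
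\]
\item[(T2)] Let $r\in L^2(0,T;H^1)$. Prescribe $w|_{t=0}=w_0\in H^1$ and, only if $c>0$, $w|_{x=0}=\varphi\in H^1(0,T)$ with $\varphi(0)=w_0(0)$. There is a unique solution in $\cC^0([0,T];H^1)$, and for $t\le T$
\[
\|w(t)\|_{H^1}+\|w|_{x=0}\|_{H^1(0,t)}\le C_T\big(\|w_0\|_{H^1}+\|\varphi\|_{H^1(0,t)}+\|r\|_{L^2(0,t;H^1)}\big),
\]
the term in $\varphi$ being absent if $c<0$.
\end{itemize}
Both follow by integrating along the flow of $c$, which is bi-Lipschitz and transverse to the lines of constant $t$ and of constant $x$. For (T2), one differentiates the resulting formula once and applies (T1) to $\partial_xw$.

\begin{lem}\label{l:damping}
If $z$ is $\delta$-small and $v_0\in Y$, then \eqref{eq:lin} has a unique solution with $v(0)=v_0$, and
\begin{equation}\label{eq:damping}
\|v(t)\|_{H^1}^2\lesssim e^{-2\beta t}\|v_0\|_{H^1}^2+\|v(t)\|_{L^2}^2+\int_0^te^{-2\beta(t-s)}\big(\|v(s)\|_{L^2}^2+\|F(s)\|_{H^1}^2\big)\md s.
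\end{equation}
\end{lem}

\begin{proof}
We drop $[z]$ from the notation.

\emph{Solvability.} In terms of $\zeta=Pv$ the problem reads
\[
\partial_t\zeta+\Lambda\partial_x\zeta=M\zeta+PF,\qquad\zeta^\re=\widetilde R(t)\zeta^\ra\ \text{ at }x=0,
\]
where $\widetilde R$ is Lipschitz and $M=(P\G+\partial_tP+\Lambda\partial_xP)P^{-1}$ is a bounded multiplier on $H^1$. If the right-hand side is given, (T2) determines $\zeta^\ra$ and its trace, and then $\zeta^\re$. The differences $\zeta_k$ of successive Picard iterates thus satisfy $\|\zeta_{k+1}(t)\|_{H^1}^2\le C_T\int_0^t\|\zeta_k\|_{H^1}^2$ on $[0,T]$. This gives existence and uniqueness.

\emph{Interior equation.} Set
\[
w:=P\partial_xv+Kv,
\]
so that $\|w\|_{L^2}+\|v\|_{L^2}$ is equivalent to $\|v\|_{H^1}$. From \eqref{eq:lin} and $\Lambda P=Pa$,
\begin{align*}
(\partial_t+\Lambda\partial_x)(P\partial_xv)&=(P\G-P\partial_xa+\partial_tP+\Lambda\partial_xP)\partial_xv+P\partial_xF,\\
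(\partial_t+\Lambda\partial_x)(Kv)&=(\Lambda K-Ka)\partial_xv+K(\G v+F).
\end{align*}
By \eqref{eq:K}, the two coefficients of $\partial_xv$ add up to $\Gamma+O(\delta)$. Hence
\begin{equation}\label{eq:w}
\partial_tw+\Lambda\partial_xw=\Gamma w+r,\qquad|r|\lesssim\delta|w|+|v|+|F|+|\partial_xF|.
\end{equation}

\emph{Boundary condition.} By (T1), $w$ is continuous in $x$ with values in $L^2(0,T)$ for every $T$. So are $v$ and $F$, hence also $\partial_xv$ and $\partial_tv$. We may therefore evaluate \eqref{eq:lin} at $x=0$, where $B\partial_tv=0$. Since $a\partial_xv=\D w+O(\delta|w|+|v|)$, we find $|B\D w|\lesssim\delta|w|+|v|+|F|$ there. It follows that
\begin{equation}\label{eq:wbc}
|w^\re|\lesssim|w^\ra|+|v|+|F|\qquad\text{at }x=0.
\end{equation}

\emph{Energy.} Let $\cE=\sum_jm_j\|w_j\|_{L^2}^2$, with $m_j=1$ if $d_j>0$ and $m_j=m$ if $d_j<0$. Put $\eta=\|v\|_{L^2}+\|F\|_{H^1}$. By \eqref{eq:wbc}, we can fix $m$ so large, independently of $\delta$, that
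\[
\sum_jm_j(\Lambda_jw_j^2)|_{x=0}\le C(|v|^2+|F|^2)|_{x=0}\lesssim\eta\sqrt{\cE}+\eta^2.
\]
The last step uses $|f(0)|^2\le2\|f\|_{L^2}\|\partial_xf\|_{L^2}$. Then (T1), \eqref{eq:w}, Lemma~\ref{l:gamma} and Young's inequality give
\[
\cE'\le(-2\alpha_0+C\delta)\,\cE+C\eta\sqrt{\cE}+C\eta^2\le-2\beta\,\cE+C'\eta^2.
\]
Integration yields \eqref{eq:damping}.
\end{proof}

\subsection{Linear stability}

We measure decay with
\[
\nn{v}_k:=\operatorname*{ess\,sup}_{t\ge0}\,e^{\alpha t}\|v(t)\|_{H^k}.
\]

\begin{prop}\label{pr:lin}
If $z$ is $\delta$-small, every solution of \eqref{eq:lin} satisfies $\nn{v}_1\lesssim\|v(0)\|_{H^1}+\nn{F}_1$.
\end{prop}

We use the Gearhart--Pr\"uss theorem \cite{P}, \cite[Theorem~V.1.11]{EN} in the following form. \emph{Let $L$ generate a strongly continuous semigroup on a Hilbert space. If $(\lambda-L)^{-1}$ exists and is uniformly bounded for $\Re\lambda>-\alpha$, then $\|e^{tL}\|\le Ce^{-\alpha't}$ for some $C$ and some $\alpha'>\alpha$.}

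\begin{proof}
The operator $-\D\partial_x$ with domain $Y$ generates the explicit semigroup on $L^2$ that translates the components and reflects them through $R$. Its bounded perturbation $L$ is therefore a generator too.

Let $\Re\lambda\ge-\alpha$, $f\in Y$ and $\hat v=(\lambda-L)^{-1}f$. Apply \eqref{eq:damping}, with $z=0$, to the real and imaginary parts of $v=e^{\lambda t}\hat v$, $F=e^{\lambda t}f$. Divide by $e^{2t\Re\lambda}$ and let $t\to\infty$. Since $\beta>\alpha$, we obtain, uniformly in $\lambda$,
\[
\|\hat v\|_{H^1}\lesssim\|\hat v\|_{L^2}+\|f\|_{H^1}.
\]
The equation $\lambda\hat v=L\hat v+f$ also gives $|\lambda|\,\|\hat v\|_{L^2}\lesssim\|\hat v\|_{H^1}+\|f\|_{L^2}$. Hence $\|\hat v\|_{H^1}\lesssim\|f\|_{H^1}$ when $|\lambda|$ is large. As $L:Y\to L^2$ is an isomorphism commuting with the resolvent, the latter is uniformly bounded on $L^2$ for these $\lambda$. The remaining $\lambda$ form a compact subset of the resolvent set. Therefore $\|e^{tL}\|_{L^2\to L^2}\lesssim e^{-\alpha't}$ for some $\alpha'>\alpha$.

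Now write \eqref{eq:lin} as $\partial_tv=Lv+(\D-a[z])\partial_xv+F$. Restrict the suprema to an interval $[0,T]$, so that they are finite. Duhamel's formula and \eqref{eq:damping} give, respectively and uniformly in $T$,
\[
\nn{v}_0\lesssim\|v(0)\|_{L^2}+\delta\nn{v}_1+\nn{F}_0,\qquad
\nn{v}_1\lesssim\|v(0)\|_{H^1}+\nn{v}_0+\nn{F}_1.
\]
Insert the first bound into the second, absorb $\delta\nn{v}_1$, and let $T\to\infty$.
\end{proof}

\subsection{Nonlinear stability}

We prove Theorem~\ref{th:IBVP} by a contraction on the whole time axis. The set
\[
\cB:=\big\{z\in L^\infty(\R_+;H^2)\cap W^{1,\infty}(\R_+;H^1)\,;\ z(0)=u_0,\ \nn{z}_2+\nn{\partial_tz}_1\le\delta\big\}
\]
is complete for the distance $\nn{z-\tilde z}_1$, because its defining bound passes to weak-$*$ limits. For $z\in\cB$, let $\cT z$ be the solution of \eqref{eq:lin} with $F=q(z)$ and initial value $u_0$. Note that $\nn{q(z)}_1+\nn{\partial_t(q(z))}_1\lesssim\delta^2$.

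\emph{The map $\cT$ preserves $\cB$.} The operator $L$ is an isomorphism from $Y$ onto $L^2$. Since $\D$ is invertible, it is also one from $Y\cap H^2$ onto $H^1$. In both settings $L_z(t)$ is $O(\delta)$-close to $L$ and Lipschitz in $t$, so its inverse exists and is bounded and Lipschitz in $t$. Consider the problem that $\partial_t\cT z$ should solve:
\begin{equation}\label{eq:dt}
\partial_tv=L_zv-(\partial_ta[z])\,\partial_xu+\partial_t(q(z)),\qquad v(0)=u_1,\qquad\text{where }u:=L_z^{-1}(v-q(z)).
\end{equation}
We have $\nn{(\partial_ta[z])\partial_xL_z^{-1}f}_1\lesssim\delta\nn{f}_1$. By Lemma~\ref{l:damping} and Proposition~\ref{pr:lin}, a Neumann series therefore solves \eqref{eq:dt} for $v\in\cC^0(\R_+;Y)$, with $\nn{v}_1\lesssim\|u_1\|_{H^1}+\delta^2$. Consequently $u\in\cC^0(\R_+;Y\cap H^2)$ and
\begin{equation}\label{eq:ball}
\nn{u}_2+\nn{v}_1\le C_1\big(\|u_0\|_{H^2}+\delta^2\big),
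\end{equation}
with $C_1\ge1+\alpha$ independent of $\delta$.

The definition of $u_1$ gives $u(0)=u_0$. Since $v-q(z)$ is Lipschitz in time with values in $L^2$, $u$ is Lipschitz with values in $Y$. Differentiating $L_zu=v-q(z)$ and using \eqref{eq:dt}, we find $L_z\partial_tu=L_zv$. Thus $\partial_tu=v=L_zu+q(z)$, that is, $u=\cT z$. In particular $\cT z\in\cC^0(\R_+;H^2)\cap\cC^1(\R_+;H^1)$.

Choose $\delta=2C_1\|u_0\|_{H^2}$. Then $\cB$ contains $e^{-\alpha t}u_0$, and \eqref{eq:ball} shows that $\cT\cB\subset\cB$ if $\epsilon_0$ is small.

\emph{The map $\cT$ is a contraction.} For $z,\tilde z\in\cB$, the difference $\cT z-\cT\tilde z$ solves \eqref{eq:lin} with zero initial value and
\[
F=(a[\tilde z]-a[z])\,\partial_x\cT\tilde z+q(z)-q(\tilde z).
\]
By \eqref{eq:product} and $\nn{\cT\tilde z}_2\le\delta$, we have $\nn{F}_1\lesssim\delta\nn{z-\tilde z}_1$. Proposition~\ref{pr:lin} gives $\nn{\cT z-\cT\tilde z}_1\le\frac12\nn{z-\tilde z}_1$ if $\epsilon_0$ is small.

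The fixed point of $\cT$ is the solution announced in Theorem~\ref{th:IBVP}.\qed

\section{Stability of Riemann shocks}\label{s:shock}

\subsection{Reduction to the half-line}

For $x>0$, let $y(t,x)\in\R^{2n}$ collect the coordinates of $V_+:=V(t,x)$ in an eigenbasis of $\A_+$ and those of $V_-:=V(t,-x)$ in an eigenbasis of $\A_-$. Then \eqref{eq:V} becomes
\begin{equation}\label{eq:y}
\partial_ty+\mathsf A(y,\psi')\partial_xy=\mathsf g(y),\qquad\cH(\psi',y|_{x=0})=0.
\end{equation}
In these bases, $\mathsf A(y,\phi)$ is block diagonal with blocks $\pm(DA(\bU_\pm+V_\pm)-(\sigma+\phi)I)$, $\mathsf g(y)$ collects the $g(\bU_\pm+V_\pm)$, and $\cH$ is the left-hand side of the jump relation in \eqref{eq:V}.

The matrix $\D:=\mathsf A(0,0)$ is diagonal and invertible, with distinct entries within each block, and $\G:=D\mathsf g(0)$ is block diagonal. Hence \eqref{eq:H1} holds. Near the origin, $\mathsf A$ is smoothly diagonalized, block by block, by a matrix equal to $I$ at the origin.

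The differential of $\cH$ at the origin is
\[
\HH(\phi,y)=-\phi\,[\bU]_0+\A_+V_+-\A_-V_-.
\]
Since $y^\ra=0$ means $V_\pm\in E_\pm$, condition (L) says exactly that $\HH$ restricted to $\{y^\ra=0\}$ is an isomorphism. Assume this from now on. By the implicit function theorem, near the origin,
\begin{equation}\label{eq:IFT}
\cH(\phi,y)=0\quad\Longleftrightarrow\quad\phi=\mathsf s(y^\ra)\ \text{ and }\ y^\re=\mathsf h(y^\ra),
\end{equation}
where $\mathsf s$ and $\mathsf h$ are smooth and vanish at $0$. Set $R:=D\mathsf h(0)$ and
\[
u=\Phi(y):=\big(y^\re-\mathsf h(y^\ra)+Ry^\ra,\ y^\ra\big).
\]
Then $\Phi(0)=0$, $D\Phi(0)=I$ and $B\Phi(y)=y^\re-\mathsf h(y^\ra)$. For small solutions, \eqref{eq:y} is thus equivalent to \eqref{eq:IBVP} together with $\psi'=\mathsf s(u^\ra|_{x=0})$, where, with $y=\Phi^{-1}(u)$,
\[
a(u,p)=D\Phi(y)\,\mathsf A(y,\mathsf s(p^\ra))\,D\Phi(y)^{-1},\qquad q(u)=D\Phi(y)\,\mathsf g(y)-\G u.
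\]
These coefficients satisfy \eqref{eq:H2} and $q(u)=O(|u|^2)$.

\subsection{Spectral analysis}

Eliminating $\psi$ has removed the zero eigenvalue.

\begin{lem}\label{l:spec}
Under {\rm(S)} and {\rm(L)}, the spectrum of $L$ lies in $\{\Re\lambda<-\alpha_0\}$.
\end{lem}

\begin{proof}
The kernel of $\HH$ is $\{\phi=D\mathsf s(0)y^\ra,\ By=0\}$. So if $\lambda\neq0$ is in the resolvent set of \eqref{eq:spec}, then $\lambda-L$ is invertible and, up to folding, $(\lambda-L)^{-1}F$ is the $V$-component of $\cR(\lambda)(F,0)$.

It remains to treat $\lambda=0$. Write \eqref{eq:spec} as $(\lambda J-Q)(V,\psi)=(F,F_0)$, where $J(V,\psi)=(V,-\psi[\bU]_0)$ is injective, and expand $\cR(\lambda)=\sum_k\lambda^k\cR_k$ near $0$. The translation mode $\mathbf e=(0,1)$ satisfies $Q\mathbf e=0$. Hence $\cR(\lambda)J\mathbf e=\mathbf e/\lambda$, and the one-dimensional range of $\cR_{-1}$ is $\C\mathbf e$. Since $J\cR_{k-1}=Q\cR_k$ for $k\le-1$, it follows that $\cR_k=0$ for $k\le-2$. The $V$-component of $\cR$ thus has no pole, and $(\lambda-L)^{-1}$ stays bounded as $\lambda\to0$. As the norm of a resolvent is at least the inverse of the distance to the spectrum, $0$ is not in the spectrum of $L$.
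\end{proof}

\subsection{Nonlinear stability}

We now prove Theorem~\ref{th:main}. Let $V_0$ be small and $H^2$-compatible. Let $y_0,y_1$ be the folded versions of $V_0,V_1$, and set $u_0=\Phi(y_0)$, so that $\|u_0\|_{H^2}\lesssim\|V_0\|_{H^2(\R^*)}$. Conditions \eqref{eq:compat} read
\[
\cH(\psi_1,y_0(0))=0,\qquad D\cH(\psi_1,y_0(0))\,(\psi_2,y_1(0))=0.
\]
As $[\bU]_0\neq0$, the first one forces $\psi_1$ to be small. By \eqref{eq:IFT}, it gives $Bu_0(0)=0$ and $\psi_1=\mathsf s(u_0^\ra(0))$, whence $u_1=D\Phi(y_0)y_1$. The second one says that $(\psi_2,y_1(0))$ is tangent to the manifold \eqref{eq:IFT}, and therefore $Bu_1(0)=0$.

By Lemma~\ref{l:spec}, Theorem~\ref{th:IBVP} applies and provides $u$. Let $V$ be the unfolding of $\Phi^{-1}(u)$, and set
\[
\psi(t)=\psi_0+\int_0^t\mathsf s(u^\ra(\tau,0))\,\md\tau.
\]
Then $(V,\psi)$ solves \eqref{eq:V} and has the required regularity, and
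\[
\|V(t,\cdot)\|_{H^2(\R^*)}+|\psi'(t)|+|\psi''(t)|\lesssim\|u(t)\|_{H^2}+\|\partial_tu(t)\|_{H^1}\lesssim e^{-\alpha t}\|V_0\|_{H^2(\R^*)}.
\]
Integrating $\psi'$ over $(t,\infty)$ gives the limit $\psi_\infty$ and the bound on $\psi(t)-\psi_\infty$.\qed

\appendix

\section{Spectral stability vs.\ Lopatinski\u{\i} condition}\label{s:L}

We prove the two parts of Proposition~\ref{pr:L}. Note that \eqref{eq:y} and \eqref{eq:K} do not depend on (L).

\subsection{Necessity}

Assume (S) and the conclusion of Theorem~\ref{th:main}, and suppose that (L) fails.

Let $k$ be the number of positive $d_j$. For large real $\lambda$, the matrix $\D^{-1}(\G-\lambda)$ has $k$ eigenvalues with negative real part. The homogeneous differential equations in \eqref{eq:spec} then have a $k$-dimensional space of $H^1$ solutions. Counting $\psi$, uniqueness in \eqref{eq:spec} requires $k+1\le n$. Since the restriction of $\HH$ to $\{y^\ra=0\}$ is not an isomorphism, it is therefore not onto. Composing $\HH$ with a nonzero linear form $\ell$ that vanishes on the range of this restriction, we get
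\[
\ell\,\HH(\phi,y)=b\cdot y,\qquad\text{with $b_i=0$ whenever $d_i>0$.}
\]
As $\HH$ itself is onto, $b_j\neq0$ for some $j$.

Choose $\chi\in H^2$ with compact support in $(0,\infty)$ and with $\chi'$ not Lipschitz. Let $e_j$ be the $j$th basis vector. The data $y_0=\epsilon\chi e_j$ vanish near the shock, so they are $H^2$-compatible. For small $\epsilon>0$ they yield solutions of \eqref{eq:y} with $\|y_\epsilon(t)\|_{H^2}+|\psi_\epsilon'(t)|\lesssim\epsilon$. The functions $y_\epsilon/\epsilon$ are bounded in $L^\infty(\R_+;H^2)$ and, by the equation, in $W^{1,\infty}(\R_+\times\R_+)$. Along a sequence $\epsilon\to0$ they converge locally uniformly to a Lipschitz solution $v\in L^\infty(\R_+;H^2)$ of
\[
\partial_tv+\D\partial_xv=\G v,\qquad b\cdot v|_{x=0}=0,\qquad v|_{t=0}=\chi e_j.
\]
By interpolation $\partial_xv$ is continuous, so $v$ is of class $\cC^1$.

By \eqref{eq:K}, $w=\partial_xv+Kv$ solves $\partial_tw+\D\partial_xw=\Gamma w+r$, where $r=(K\G-\Gamma K)v$ is Lipschitz. If $d_i<0$, then
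\[
w_i(t,0)=e^{\gamma_it}\,w_i(0,|d_i|t)+\int_0^te^{\gamma_i(t-s)}\,r_i\big(s,|d_i|(t-s)\big)\,\md s.
\]
Since $w(0,\cdot)=\chi'e_j+\chi Ke_j$, the function $b\cdot\D w(t,0)-b_jd_je^{\gamma_jt}\chi'(|d_j|t)$ is locally Lipschitz in $t$. On the other hand, $b\cdot\partial_tv(t,0)=0$ gives $b\cdot\D w(t,0)=b\cdot(\G+\D K)v(t,0)$, which is Lipschitz. Hence $\chi'$ is Lipschitz. This contradiction proves (i).\qed

\subsection{A $2\times2$ system}

Take $\sigma=0$, $\bU_-=(0,0)$ and $\bU_+=(1,0)$. Choose smooth $A$ and $g$ such that, near $\bU_\pm$, $A(U)=\A_\pm(U-\bU_\pm)$ and $g(U)=\G_\pm(U-\bU_\pm)$, with
\[
\A_-=\begin{pmatrix}2&0\\0&3\end{pmatrix},\qquad\G_-=-I,\qquad
\A_+=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\G_+=\begin{pmatrix}-1&0\\1&-1\end{pmatrix}.
\]
This is a strict Lax $1$-shock. Condition (L) fails because $E_-=\{0\}$ and $E_+=\R\,[\bU]_0$.

Let $\Re\lambda>-1$. The differential equations in \eqref{eq:spec} are triangular. Integrating them one at a time gives a particular $H^1$ solution, which depends boundedly on $F$ and holomorphically on $\lambda$. The homogeneous $H^1$ solutions vanish for $x<0$, and for $x>0$ they are
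\[
c\,e^{-(\lambda+1)x}\Big(1,\ \frac1{2(\lambda+1)}\Big),\qquad c\in\C.
\]
The jump condition in \eqref{eq:spec} therefore prescribes the vector
\[
\Big(c-\lambda\psi,\ -\frac{c}{2(\lambda+1)}\Big).
\]
This determines $(c,\lambda\psi)$ uniquely, and holomorphically on $\{\Re\lambda>-1\}$. The only point of the spectrum in that half-plane is thus $0$, where $\cR$ has a simple pole whose residue has range $\C\,(0,1)$. Hence (S) holds for every $\alpha_0\in(0,1)$, which proves (ii).\qed

\end{document}
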